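\documentclass[pra,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Dark solitons at potential and nonlinearity steps of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stability of stationary dark solitons at an interface where the potential and the defocusing nonlinearity jump by arbitrary amounts. The model describes Bose-Einstein condensates and optical beams in adjacent Kerr media. We reduce the Bogoliubov-de Gennes problem exactly to one algebraic equation and prove that every such soliton is linearly and nonlinearly unstable. One branch has a single real unstable eigenvalue. The other has two, which are real near the saddle-center bifurcation and complex beyond a unique threshold. At the bifurcation, the growth rate is found in closed form. The known weak-step theory is recovered as a limit, and we locate the region where it fails. Finally, we show that two steps can stabilize a soliton: we construct rectangular wells in which it oscillates without emitting sound and is linearly stable.
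\end{abstract}

\maketitle

\section{Introduction}

The behavior of dark solitons near inhomogeneities is a long-standing topic in nonlinear optics \cite{kld} and in the physics of Bose-Einstein condensates \cite{djf}. The simplest inhomogeneity is an interface between two uniform media. In a condensate it is formed by steps in the potential and in the scattering length, and in optics by joining two defocusing Kerr materials. Stationary states at a potential step were described in Ref.~\cite{carr}, and sound emission by solitons crossing it was simulated in Ref.~\cite{parker}.

If the nonlinearity also jumps, the interface can pin a dark soliton. Skinner and Andersen obtained these dark surface waves in closed form \cite{sa}, and their numerical study reported one stable and one unstable branch \cite{as}. Tsitoura {\it et al.} \cite{ts} treated weak steps by perturbation theory. They described the soliton as a particle in an effective potential, whose elliptic and hyperbolic fixed points are born in a saddle-center bifurcation. Using a characteristic equation due to Pelinovsky and Kevrekidis \cite{pk}, together with numerical spectra, they found an exponential instability at the hyperbolic point and an oscillatory one at the elliptic point. They left larger steps as an open problem. Weak rectangular barriers were studied in Refs.~\cite{holmes,ts}, and the dark solitons of Ref.~\cite{holmes} were unstable at all widths.

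The instability theorems of Ref.~\cite{pk} concern weak, smooth, decaying potentials, and recent results on pinned kinks with competing nonlinearities are also perturbative \cite{kp}. For strong inhomogeneities, counting arguments detect a real unstable eigenvalue when the two linearized operators have different numbers of negative eigenvalues \cite{pk,jms,ilr}. Such arguments are inconclusive at an elliptic point, where these numbers agree. There the oscillation mode of the soliton may be unstable, or it may be a neutral mode embedded in the sound continuum.

In this work we solve the stability problem for a single interface, with no restriction on the step heights. In Sec.~II we recall the stationary solitons and derive an exact characteristic equation. We then exclude embedded modes, count the unstable eigenvalues, and determine when they are real. Both branches turn out to be always unstable. In Sec.~III we prove nonlinear instability, and we show that an embedded mode does occur for suitable rectangular barriers, where it makes the soliton linearly stable. Section~IV contains our conclusions. All results are analytical.

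\section{Model and analytical considerations}

\subsection{Setup}

We consider the Gross-Pitaevskii equation on the whole line,
\begin{equation}
iu_t=-\tfrac12u_{xx}+V(x)u+g(x)|u|^2u .
\label{gp}
\end{equation}
The coefficients take constant values $V_j$ and $g_j>0$, with $j=L$ for $x<0$ and $j=R$ for $x>0$. For a stationary state $u=e^{-i\mu t}\phi(x)$ we set $m=\mu-V$. We assume $m_L,m_R>0$, so that both backgrounds are nonzero, and rescale to
\begin{equation}
m_L=g_L=1,\qquad m_R=1-A,\qquad g_R=1+B\equiv\gamma^2,\quad\gamma>0 .
\end{equation}
The step heights $A<1$ and $B>-1$ are those of Ref.~\cite{ts}, but they need not be small.

By a dark soliton we mean a $C^1$ profile that vanishes somewhere and satisfies $g|\phi|^2-m\to0$ and $\phi'\to0$ as $|x|\to\infty$. Uniqueness for the initial value problem at the zero makes $\phi$ real up to a constant phase. Thus
\begin{equation}
\phi''=2(g\phi^2-m)\phi .
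\label{stat}
\end{equation}
Writing $u=e^{-i\mu t}(\phi+f+ih)$ and linearizing gives $(f,h)_t=\mathcal L(f,h)\equiv(L_-h,-L_+f)$, where
\begin{equation}
L_-=-\tfrac12\partial_x^2+g\phi^2-m,\qquad L_+=L_-+2g\phi^2 .
\end{equation}
The Bogoliubov-de Gennes (BdG) problem is
\begin{equation}
L_-h=\lambda f,\qquad L_+f=-\lambda h ,
\label{bdg}
\end{equation}
with $f,h$ in the Sobolev space $H^2(\mathbb R)$. In particular, $f,h,f',h'$ are continuous at $x=0$. The spectrum is symmetric under $\lambda\to-\lambda$ and $\lambda\to\bar\lambda$, and we call an eigenvalue unstable if $\re\lambda>0$.

\subsection{Stationary solitons}

The profiles are known \cite{sa}, and we rederive them in a convenient form. On each half-line, Eq.~(\ref{stat}) integrates to $\phi'^2=(m-g\phi^2)^2/g$. If $\phi'$ vanished somewhere, $\phi$ would be constant on that half-line, and then on the other one too. Hence a dark soliton is strictly monotone. Taking it increasing, we have
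\begin{equation}
\phi'=(m-g\phi^2)/\sqrt g>0 ,
\label{first}
\end{equation}
so it consists of two tanh pieces. Let $p=\phi(0)$ and $q=\phi'(0)$. Matching the pieces gives $q=1-p^2=(1-A)/\gamma-\gamma p^2$, that is,
\begin{equation}
A=(1-\gamma)(1+\gamma p^2),\qquad |p|<1 .
\label{match}
\end{equation}
Conversely, each solution of Eq.~(\ref{match}) gives a dark soliton.

Apart from the uniform medium, solitons therefore exist exactly when $A\neq0$ and $B$ lies between $B_f=A^2-2A$ (included) and $-A$ (excluded). There are two of them, with opposite values of $p$, and they merge at the fold $B=B_f$. For weak steps this is the interval between $-2A$ and $-A$ found in Ref.~\cite{ts}.

Exchanging the two media if necessary, we assume from now on that $0<\gamma<1$, so that $0<A<1$. For fixed $A$, Eq.~(\ref{match}) defines $\gamma$ as a smooth increasing function of $p^2$, and $p\in(-1,1)$ labels all solitons. For $p>0$ the zero of $\phi$ lies in the more strongly nonlinear medium, $x<0$. This branch continues the elliptic fixed point of Ref.~\cite{ts}, and the branch $p<0$ continues the hyperbolic one.

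\subsection{Exact characteristic equation}

On either half-line put $T=\sqrt g\,\phi$. Then $T'=m-T^2$, $L_-=-\frac12\partial_x^2-T'$ and $L_+=L_-+2T^2$. For any constant $\kappa$, differentiation shows that $h=e^{\kappa x}(\kappa-2T)$ satisfies
\begin{equation}
h''=\kappa h'-2T'h,\qquad L_-h=-\frac\kappa2h',\qquad L_+h'=\frac\kappa2(4m-\kappa^2)h .
\label{hid}
\end{equation}
For $\lambda\ne0$, Eq.~(\ref{bdg}) is thus solved on that half-line by
\begin{equation}
h=e^{\kappa x}(\kappa-2T),\qquad f=-\frac{\kappa h'}{2\lambda},\qquad \kappa^4-4m\kappa^2+4\lambda^2=0 .
\label{modes}
\end{equation}
These are the known squared Jost solutions for a black soliton \cite{cch}.

Let $\re\lambda\ge0$, $\lambda\neq0$, and $s=\sqrt{m+\lambda}$ (principal branch). The roots of the quartic are $\pm\kappa_{1,2}$, where $\kappa_{1,2}=s\pm\sqrt{m-\lambda}$ solve
\begin{equation}
\kappa^2=2s\kappa-2\lambda .
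\label{quad}
\end{equation}
For $\re\lambda>0$ no root is imaginary, so $\kappa_{1,2}$ have positive real parts, as they do at $\lambda=m$. They therefore give the solutions that decay as $x\to-\infty$. For imaginary $\lambda$ they equal $2\re s$ and $2i\im s$, and describe an evanescent wave and a sound wave. In both cases we call the span of these two solutions admissible for $x<0$. For $x>0$ we use $-\kappa_{1,2}$ instead.

Consider first $x<0$, and let $w=T(0^-)$, $d=T'(0^-)$ and $z=s-w$. Then
\begin{equation}
z^2+2wz=\lambda+d ,
\label{zid}
\end{equation}
and $\re z>0$ because $\re s\ge\sqrt m>|w|$. Reducing powers of $\kappa$ with Eq.~(\ref{quad}), the values of the solutions (\ref{modes}) at $x=0$ are
\begin{equation}
\begin{aligned}
h&=\kappa-2w, & h'&=2z\kappa-2(\lambda+d),\\
f&=2z-z^2\kappa/\lambda, & f'&=2(z^2-d)+2wz^2\kappa/\lambda .
\end{aligned}
\label{cauchy}
\end{equation}
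The constant term and the coefficient of $\kappa$ are independent vectors, since their $(h,h')$ components have determinant $2z^2$. They span the admissible data. This remains true at $\lambda=m$, where the second solution is the limit of a divided difference in $\kappa$. By Eq.~(\ref{zid}), both vectors satisfy
\begin{align}
\lambda(h-f-h'/z)&=dh-wh',\label{ra}\\
z(f'+2wf)&=\lambda(f+h)+dh-wh' .\label{rb}
\end{align}
These relations fix $f,f'$ in terms of $h,h'$, so they characterize the admissible data.

The right half-line follows by the reflection $\phi(x)\to-\phi(-x)$, which reverses the signs of $f'$, $h'$ and $p$. The parameters on the two sides are
\begin{equation}
w_L=p,\quad w_R=-\gamma p,\quad d_L=q,\quad d_R=\gamma q,\quad s_j=\sqrt{m_j+\lambda},\quad z_j=s_j-w_j .
\end{equation}
We abbreviate
\begin{equation}
\begin{gathered}
\beta=w_L+w_R=(1-\gamma)p,\qquad D=d_L+d_R,\qquad S=s_L+s_R,\qquad Z=z_L+z_R=S-\beta,\\
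\eta=\frac{z_Lz_R}{Z},\qquad \tau=\frac\lambda\eta,\qquad Y=\frac{d_L}{z_L}+\frac{d_R}{z_R},\qquad K=\frac{d_L}{z_R}+\frac{d_R}{z_L}.
\end{gathered}
\end{equation}
Equation~(\ref{zid}) and these definitions give
\begin{equation}
\tau+Y=Z+2\beta,\qquad Y+K=D/\eta .
\label{ids}
\end{equation}

Put $J=qh-ph'$. On the two sides, Eq.~(\ref{ra}) reads
\begin{equation}
\lambda(h-f-h'/z_L)=J,\qquad \lambda(h-f+h'/z_R)=\gamma J .
\label{sys1}
\end{equation}
Eliminating $f'$ between the two versions of Eq.~(\ref{rb}) gives
\begin{equation}
2\beta f=\tau(f+h)+JY/q .
\label{sys2}
\end{equation}
If $J=0$, then $h'$, $h$, $f$ and $f'$ vanish in turn. We may therefore normalize $J=q\lambda$, and Eqs.~(\ref{sys1}) yield
\[
h'=-(1-\gamma)q\eta,\qquad h=\eta(\tau-\beta),\qquad f=\eta(\tau-\beta-K).
\]
With Eqs.~(\ref{ids}), the remaining condition (\ref{sys2}) becomes $F=0$, where
\begin{equation}
F=\tau(\tau+Z-K)-2\beta(\tau-\beta-K)=2\beta S-(\tau-2\beta)(D/\eta-2S).
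\label{F}
\end{equation}
Thus a nonzero solution that is admissible on both sides exists if and only if $G\equiv\eta^2F$ vanishes:
\begin{equation}
\boxed{\,G(\lambda)=(\lambda-2\beta\eta)(2S\eta-D)+2\beta S\eta^2=0 .}
\label{G}
\end{equation}
In particular, the unstable eigenvalues are exactly the zeros of $G$ with $\re\lambda>0$. The function $G$ is analytic near the closed right half-plane, including $\lambda=0$, and is smooth in $p$.

\subsection{Instability of all stationary solitons}

Our main result is the following. {\it For every $A\in(0,1)$ there is a threshold $p_c$, with $0<p_c\le1-\sqrt{1-A}$, such that the complete set of unstable eigenvalues is:}
\begin{enumerate}
\item[(i)] {\it one real eigenvalue, for $-1<p<0$;}
\item[(ii)] {\it at the fold $p=0$, the single eigenvalue}
\begin{equation}
\lambda_*=\sqrt{\frac{m_L^2+m_R^2}{2}}-\frac{m_L+m_R}{2}>0;
\label{star}
\end{equation}
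\item[(iii)] {\it two distinct real eigenvalues for $0<p<p_c$, which merge at $p=p_c$;}
\item[(iv)] {\it one pair of nonreal conjugate eigenvalues, for $p_c<p<1$.}
\end{enumerate}
{\it There are no nonzero eigenvalues on the imaginary axis.}

We first count the zeros of $G$, with multiplicity. Whether they are real for $p>0$ is decided in Sec.~II.E.

{\it No zeros on the imaginary axis.} Let $\lambda=i\omega\neq0$, and let $(f,h)$ be admissible on both sides. Equation~(\ref{bdg}) gives
\[
\frac{d}{dx}\im(\bar ff'+\bar hh')=4\re\lambda\,\im(\bar fh)=0 .
\]
As $x\to-\infty$, this constant flux tends to $\im s_L$ times a positive multiple of the squared amplitude of the left sound wave. As $x\to+\infty$, it tends to $-\im s_R$ times the corresponding quantity on the right. Both $\im s_L$ and $\im s_R$ have the sign of $\omega$, so both amplitudes vanish.

Only the evanescent waves remain, with exponents $\kappa_L$ and $-\kappa_R$, where $\kappa_j=2\re s_j>0$. By Eq.~(\ref{modes}), continuity at $x=0$ requires
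\[
2\lambda f(0)=-\kappa_Lh'(0)=\kappa_Rh'(0),
\]
so $f(0)=h'(0)=0$. The first of Eqs.~(\ref{hid}) then gives
\[
\lambda f'(0)=\kappa_Ld_Lh(0)=-\kappa_Rd_Rh(0),
\]
so $h(0)=f'(0)=0$. The solution is trivial, and hence $G(i\omega)\ne0$. An eigenfunction with imaginary $\lambda\neq0$ would consist of the same evanescent waves, so embedded eigenvalues are excluded too.

{\it The origin and infinity.} Equation~(\ref{F}) gives $G(0)=2\beta\eta^2(\beta+K)$. Here $\beta+K>0$. This is clear for $p\ge0$. For $p<0$ and $\lambda=0$, it follows from
\[
K>\frac{d_L}{z_R}=\frac{\sqrt{m_R}+\gamma|p|}{\gamma}>|p|>|\beta| .
\]
Hence $G(0)$ has the sign of $p$. Also, $G\sim2\lambda^2$ as $|\lambda|\to\infty$ in the closed right half-plane, locally uniformly in $p$. By the argument principle, the number of zeros with $\re\lambda>0$ is constant on each of the intervals $-1<p<0$ and $0<p<1$.

{\it The fold.} For $p=0$ we have
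\[
G=\lambda\,(2s_Ls_R-m_L-m_R).
\]
Squaring the equation $2s_Ls_R=m_L+m_R$ gives a quadratic whose roots are $\lambda_*$ and a negative number. The only zeros of $G$ in the closed right half-plane are thus $0$ and $\lambda_*$, and both are simple. This proves (ii).

For small $p\neq0$, both zeros persist and stay real. At $p=0$ the slope of $G$ at the origin is $-(\sqrt{m_L}-\sqrt{m_R})^2<0$. The zero near the origin therefore takes the sign of $G(0)$, which is the sign of $p$. The count is consequently one for all $p<0$ and two for all $p>0$. A single zero must be real, which proves (i).

\subsection{Exponential versus oscillatory instability}

Let $p>0$ and $\lambda>0$, so that $\beta>0$. By Eqs.~(\ref{ids}) and (\ref{F}),
\begin{equation}
F=2\beta S-X\Theta,\qquad X=\tau-2\beta=Z-Y,\qquad \Theta=D/\eta-2S=K-Z-\tau .
\end{equation}
We show that, at fixed $A$ and $\lambda$, the function $F$ is strictly increasing in $p$ wherever it vanishes.

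At a zero of $F$, the factors $X$ and $\Theta$ have the same sign. If both were negative, we would have
\[
X\Theta<(2\beta-\tau)(\tau+Z)\le\beta^2+2\beta Z<2\beta S,
\]
which is impossible. Both are therefore positive, and $Y<Z<K$. Since $K-Y=(d_L-d_R)(1/z_R-1/z_L)$ and $d_L>d_R$, we obtain
\begin{equation}
z_L>z_R>\sqrt\lambda .
\label{order}
\end{equation}

Let a dot denote $\partial/\partial p$, and put $y=\gamma p<p$ and $r=q/p$. Differentiating $p^2+rp=1$ and $y^2+ry=m_R$ gives
\[
\dot y=\frac{y/(2y+r)}{p/(2p+r)}\in(0,1).
\]
Hence $\dot\beta=1-\dot y>0$, and $\dot D<0$ because $D=m_L+m_R-p^2-y^2$. Moreover, $\tau=\lambda/(s_L-p)+\lambda/(s_R+y)$, so Eq.~(\ref{order}) implies
\[
\dot\beta-\dot\tau=\Big(1-\frac{\lambda}{z_L^2}\Big)-\dot y\Big(1-\frac{\lambda}{z_R^2}\Big)>0 .
\]
Since $S$ does not depend on $p$ and $\Theta=D\tau/\lambda-2S$, we find
\begin{equation}
\dot F=2\dot\beta(S+\Theta)-\dot\tau\Big(\Theta+\frac{XD}{\lambda}\Big)-\frac{X\dot D}{\eta}.
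\end{equation}
From $0<X<\tau$ we get $0<XD/\lambda<\Theta+2S$. The factor multiplying $\dot\tau$ thus lies between $0$ and $2(S+\Theta)$. As $\dot\tau<\dot\beta$ and $\dot\beta>0$, the first two terms have a positive sum. The last term is also positive, so $\dot F>0$.

It follows that if $F$ vanishes at $(\lambda,p_1)$, then $F(\lambda,p)<0$ for all $0<p<p_1$. Define $p_c$ as the supremum of those $p\in(0,1)$ for which $G$ has a positive zero. It is positive because the zero $\lambda_*$ persists. Equation~(\ref{order}) gives $p<s_L-s_R<1-\sqrt{1-A}$ at any positive zero, which proves the upper bound on $p_c$.

For $0<p<p_c$, the function $G$ is negative somewhere on the positive axis, and positive at $0$ and at infinity. Its two zeros are then real and distinct. For $p>p_c$ neither is real, so they are conjugate. At $p=p_c$ they are real by continuity. They must coincide there, since simple real zeros would persist beyond $p_c$. This proves (iii) and (iv).

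\subsection{The weak-step limit}

Expanding with Eq.~(\ref{zid}) and $w_Ld_R+w_Rd_L=0$ gives the identity
\begin{equation}
2S\eta-D=2\lambda(1-\beta/Z)+\beta^2-(s_L-s_R)^2 .
\label{N}
\end{equation}
First let $A\to0$ at fixed $p\ne0$, with $\lambda=O(A^{1/2})$. Then $\beta$ and $s_L-s_R$ are $O(A)$, and $\eta=(q+\lambda)/(2\sqrt{1+\lambda})+O(A)$. Equation~(\ref{G}) becomes
\begin{equation}
\lambda^2+\frac{\beta q^2}{2}\Big(1-\frac\lambda2\Big)=O(A^2).
\label{weak}
\end{equation}
To leading order $2\beta q^2=B\tanh x_0\sech^4x_0$, where $x_0$ is the soliton center. This is the Melnikov coefficient $M''$ of Ref.~\cite{ts}, so Eq.~(\ref{weak}) is the characteristic equation used there.

This limit is not uniform near the fold. Set $p=A^3P$ and $\lambda=A^2\Lambda$. Then $\beta\sim A^4P$, $s_L-s_R\sim A/2$ and $S\eta^2\to1/2$. Equations~(\ref{G}) and (\ref{N}) give, locally uniformly in $\Lambda$ and $P$,
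\begin{equation}
A^{-4}G\to2\Lambda^2-\frac{\Lambda}{4}+P .
\end{equation}
For $P>0$ both roots have positive real part, so they account for both unstable eigenvalues. They are real and distinct for $P<1/128$, and nonreal for $P>1/128$. Hence
\begin{equation}
p_c\sim\frac{A^3}{128},\qquad \lambda_*\sim\frac{A^2}{8}\qquad(A\to0).
\label{asym}
\end{equation}
The term $-\Lambda/4$ is an antidamping of second order in the step height. It is absent from Eq.~(\ref{weak}), and it survives when the restoring force vanishes. For $A=0.01$, the value mostly used in Ref.~\cite{ts}, the interval $0<p<p_c$ is extremely narrow, which is consistent with the quartets observed there.

\section{Dark soliton dynamics}

\subsection{A potential and a nonlinearity step}

We now show that {\it every soliton of Sec.~II is unstable under the full Eq.~(\ref{gp}): arbitrarily small $H^2$ perturbations produce a density change of fixed size near the interface.} The proof uses Lyapunov's exponential series; cf.\ also Ref.~\cite{grenier}.

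We need one standard fact (Ref.~\cite{kapprom}, Chap.~3). If an ordinary differential operator has hyperbolic limiting systems at $\pm\infty$ with equal numbers of unstable directions, then it is Fredholm of index zero. By Sec.~II.C, this applies to $\zeta-\mathcal L:H^2\to L^2$ for $\re\zeta\ne0$. That operator is therefore invertible unless $\zeta$ is an eigenvalue.

The exact equation for $\mathbf v=(f,h)$ is $\mathbf v_t=\mathcal L\mathbf v+\mathcal N(\mathbf v)$. Here $\mathcal N$ consists of quadratic and cubic monomials with bounded real coefficients. Let $\lambda$ be an unstable eigenvalue of largest real part, with eigenfunction $\mathbf e$. For $t\le0$ we seek
\begin{equation}
\mathbf v=\sum_{k,l\ge0,\ k+l\ge1}\mathbf v_{kl}\,e^{\zeta_{kl}t},\qquad \zeta_{kl}=k\lambda+l\bar\lambda,\qquad \mathbf v_{10}=\delta\mathbf e,\quad\mathbf v_{01}=\delta\bar{\mathbf e}.
\end{equation}
The other coefficients must solve
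\begin{equation}
\mathbf v_{kl}=(\zeta_{kl}-\mathcal L)^{-1}\mathcal N(\mathbf v)_{kl},\qquad k+l\ge2 .
\label{rec}
\end{equation}
These inverses exist because $\re\zeta_{kl}\ge2\re\lambda$.

They are also uniformly bounded from $L^2$ to $H^2$. Indeed, $\mathcal L$ is a skew-adjoint operator plus a bounded one, of norm $C_0$ say. For $\re\zeta>C_0$, the $L^2$ norm of the inverse is thus at most $(\re\zeta-C_0)^{-1}$. The ratio $|\zeta_{kl}|/\re\zeta_{kl}$ is bounded, so the differential equation turns this into a uniform $H^2$ bound whenever $\re\zeta_{kl}\ge C_0+1$. Only finitely many $\zeta_{kl}$ remain.

Since $H^2\subset L^\infty$, the map (\ref{rec}) is a contraction on a ball of radius $O(\delta)$ in the norm $\sum\|\mathbf v_{kl}\|_{H^2}$, for small $\delta$. Its fixed point satisfies $\mathbf v_{lk}=\bar{\mathbf v}_{kl}$ by uniqueness. We obtain an exact real solution with
\begin{equation}
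\mathbf v(t)=2\delta\re(e^{\lambda t}\mathbf e)+O(\delta^2e^{2t\re\lambda})\quad\text{in }H^2,\qquad t\le0 .
\end{equation}

By Eq.~(\ref{bdg}), the first component of $\mathbf e$ cannot vanish on an interval. We choose the phase of $\mathbf e$ so that its real part does not vanish identically on $(-1,1)$. Since $|u|^2-\phi^2=2\phi f+f^2+h^2$, the density change at $t=0$ has $L^2(-1,1)$ norm at least a constant times $\delta$. Now fix $\delta$ and start the evolution at $t=-t_0$. The initial perturbation is $O(e^{-t_0\re\lambda})$, which is arbitrarily small for large $t_0$. This proves the claim.

Along this solution, the escape time is logarithmic in the size of the perturbation, with coefficient $1/\re\lambda$ given by Eq.~(\ref{G}). The reversed solution $\bar u(x,-t)$ approaches the pinned soliton as $t\to+\infty$. Permanent trapping is thus possible, although the trapped state is unstable.

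For $p\neq0$, the linear instability also survives smoothing of the steps. A decaying solution of $L_+f=0$ is a multiple of $\phi'$ on each half-line. Since $\phi''/\phi'$ jumps from $-2p$ to $-2\gamma p$ at $x=0$, the operator $L_+$ is invertible. Change $V$ and $g$ by bounded, compactly supported functions that are small in $L^2$. The implicit function theorem then gives a nearby soliton in $\phi+H^2$. The change in $\mathcal L$ is small as a map from $H^2$ to $L^2$, so the isolated unstable eigenvalues persist. This covers linear and nonlinear steps of small and possibly different widths.

\subsection{Rectangular barriers}

We finally show that the instability result does not extend to two steps. Consider
\begin{equation}
(m,g)=\begin{cases}(m_0,\ \Gamma\varepsilon),&|x|<1,\\(\varepsilon,\ \varepsilon),&|x|>1 .\end{cases}
\label{barrier}
\end{equation}
In the units of the outer medium, this is a deep potential well of half-width $\sqrt\varepsilon$, inside which the nonlinearity is multiplied by $\Gamma$.

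{\it For all small $\varepsilon>0$ there are values $m_0(\varepsilon)\to\pi^2/8$ and $\Gamma(\varepsilon)\to\Gamma_0>0$ for which this medium supports a linearly stable dark soliton. Its BdG spectrum is purely imaginary, and every $H^1$ solution of the linearized equation has $\|f(t)\|_{H^1}$ bounded for all time.} The constant $\Gamma_0$ is given in Eq.~(\ref{I}).

{\it The soliton.} Take $\phi=1$ for $x\ge1$ and continue it to $[0,1]$ by Eq.~(\ref{stat}). At $\varepsilon=0$ this gives $\phi=\cos[\sqrt{2m_0}(x-1)]$, so $\phi(0)$ has a simple zero at $m_0=\pi^2/8$. The implicit function theorem provides a smooth $m_0$, depending on $\Gamma\varepsilon$, with $\phi(0)=0$. The odd extension is a dark soliton. It is $C^1$-close to $\sin(\pi x/2)$ on $[-1,1]$, so it vanishes only at $x=0$.

{\it A nonradiating mode.} We look for real, even, decaying functions satisfying
\begin{equation}
L_+f_0=\omega h_0,\qquad L_-h_0=\omega f_0,\qquad\omega>0 .
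\label{emb}
\end{equation}
They give a bound state in the sound continuum \cite{bic}. Write $f_0=\varepsilon b+c$, $h_0=\varepsilon b-c$, $\hat g=g/\varepsilon$ and $\mathcal H=(L_++L_-)/2$. Then
\begin{equation}
(\mathcal H-\omega)b+\hat g\phi^2c=0,\qquad(\mathcal H+\omega)c+\varepsilon^2\hat g\phi^2b=0 .
\end{equation}
For $x>1$, a decaying solution is
\[
c=e^{-\kappa(x-1)},\qquad b=\frac{c}{\omega+\Omega},\qquad\Omega=\sqrt{\omega^2+\varepsilon^2},\qquad\kappa^2=2(\varepsilon+\Omega).
\]
Continue it to $x=0$. The values $c'(0)$ and $b'(0)$ are smooth functions of $(\omega,\Gamma,\varepsilon)$, also at $\varepsilon=0$. We need both to vanish.

At $\varepsilon=0$, put $k^2=\pi^2/4-2\omega$ and $\kappa^2=2\omega$. Then $c'(0)=k\sin k-\kappa\cos k$. This is independent of $\Gamma$ and has negative derivative in $\omega$ for $0<\omega<\pi^2/8$. It vanishes at the root $k_0$ of $k_0=(\pi/2)\cos k_0$, which lies in $(0.93,0.94)$. At this root, $c=\cos k_0x/\cos k_0$ on $[0,1]$, and
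\[
b''+k_1^2b=2\Gamma\sin^2(\pi x/2)\,c,\qquad k_1^2=k_0^2+4\omega=\pi^2/2-k_0^2 .
\]
Multiply by $\cos k_1x$ and integrate over $[0,1]$. Using $(b,b')=(c,c')/(2\omega)$ at $x=1$, we get
\begin{equation}
b'(0)=2\int_0^1\big[1-\Gamma\sin^2(\pi x/2)\big]\,c\,\cos k_1x\,dx=\frac{2(I_0-\Gamma I_1)}{\cos k_0}.
\end{equation}
With $\nu_\pm=k_1\pm k_0$, so that $\nu_+^2+\nu_-^2=\pi^2$, the integrals and the root $\Gamma_0$ are
\begin{equation}
I_0=\frac{\sin\nu_+}{2\nu_+}+\frac{\sin\nu_-}{2\nu_-},\qquad
I_1=\frac{\nu_+^2-\nu_-^2}{4\nu_+^2\nu_-^2}\,(\nu_-\sin\nu_--\nu_+\sin\nu_+),\qquad \Gamma_0=\frac{I_0}{I_1}.
\label{I}
\end{equation}
The bounds on $k_0$ give $1.07<\nu_-<1.09$ and $2.94<\nu_+<2.96$. Hence $I_0>0$. Also $I_1>0$, because
\[
\nu_-\sin\nu_->\sin1>0.8,\qquad \nu_+\sin\nu_+<2.96\,(\pi-2.94)<0.6 .
\]
Thus $\Gamma_0$ is positive; its value is about $6.1$.

At this point, the Jacobian of $(c'(0),b'(0))$ with respect to $(\omega,\Gamma)$ is triangular with nonzero diagonal. The implicit function theorem gives $\omega(\varepsilon)$ and $\Gamma(\varepsilon)$ for which Eq.~(\ref{emb}) has an even decaying solution. For small $\varepsilon$ this mode has negative energy:
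\begin{equation}
\langle L_+f_0,f_0\rangle=\langle L_-h_0,h_0\rangle=\omega\int(\varepsilon^2b^2-c^2)\,dx<0 .
\label{neg}
\end{equation}

{\it Stability.} We use the usual count of negative energy directions; cf.\ Refs.~\cite{pk,kapprom}. Since $L_-\phi=0$ and $\phi$ vanishes only at the origin, any nonzero $v\in H^1$ with $v(0)=0$ satisfies
\[
\langle L_+v,v\rangle>\langle L_-v,v\rangle=\frac12\int\phi^2\,|(v/\phi)'|^2\,dx\ge0 .
\]
Every two-dimensional subspace contains such a $v$. Therefore $L_+$ cannot be nonpositive on such a subspace, and $L_-$ cannot be negative definite on one.

By Eqs.~(\ref{emb}) and (\ref{neg}), it follows that $L_+$ is positive on $\{f:\langle f,h_0\rangle=0\}$ and that $L_-$ is nonnegative on $\{h:\langle h,f_0\rangle=0\}$. The essential spectrum of $L_+$ is $[2\varepsilon,\infty)$, so $L_+$ is in fact coercive in $H^1$ on the first of these subspaces.

The linearized flow preserves this pair of constraints, because
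\[
\partial_t\langle f,h_0\rangle=\omega\langle h,f_0\rangle,\qquad \partial_t\langle h,f_0\rangle=-\omega\langle f,h_0\rangle .
\]
Every solution is thus the sum of an undamped oscillation in the span of $(f_0,0)$ and $(0,h_0)$, and a remainder that obeys both constraints. For the remainder, the conserved energy $\langle L_+f,f\rangle+\langle L_-h,h\rangle$ bounds a positive multiple of $\|f\|_{H^1}^2$. Hence $f$ is bounded for all $t$.

An eigenfunction with $\re\lambda\ne0$ would therefore have $f=0$, and then $h=0$. By the Fredholm property of Sec.~III.A, there is no spectrum off the imaginary axis. This completes the proof.

\section{Discussion and conclusions}

We have solved the stability problem for stationary dark solitons at a potential and nonlinearity step of any height. The unstable eigenvalues are the roots of the algebraic equation (\ref{G}), and every soliton is linearly and nonlinearly unstable. In particular, within Eq.~(\ref{gp}) on the line, there is no stable branch of the kind reported in Ref.~\cite{as}.

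The weak-step picture of Ref.~\cite{ts} extends to all step heights, with one modification. The soliton at the fold has the positive growth rate (\ref{star}), and the elliptic branch begins with two real unstable eigenvalues. The oscillatory instability appears only past the unique threshold $p_c$.

For a single interface, instability follows because the evanescent waves of the two media cannot be matched. With two interfaces the matching becomes possible. Along a curve in parameter space, the oscillating soliton then emits no sound at linear order and is linearly stable on an infinite background.

Two questions remain open. We have not treated moving solitons, so their reflection and transmission by large steps are not covered here. We also make no claim of nonlinear stability for the solitons of Sec.~III.B, since higher harmonics of the embedded mode may still radiate.

\end{document}
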